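\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\title{\sc Minimax Rates for Bootstrapping Functional Time Series and the Optimality of Tapered Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine how accurately the law of the sample mean of a weakly dependent functional time series can be estimated, and by which bootstrap. Suppose that the $L^4$-$m$-approximation error is $O(m^{-s-1/2})$, that the long run covariance operator has eigenvalues $O(j^{-1-\kappa})$, and that a kurtosis condition holds. Up to a logarithm, the minimax error in both the Mallows and the bounded Lipschitz metric is $n^{-r/2}$, where
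\[
\frac1r=\max\Big\{1+\frac1{2s},\ \frac1\kappa+\frac1{2s},\ \frac1\kappa+\frac12\Big\}.
\]
We also find the worst-case error of the moving and of the tapered block bootstrap as a function of the block length. The moving block bootstrap never attains the minimax exponent. The tapered block bootstrap attains it if and only if $s\le1$ or $\kappa\le1$, and a new procedure with several block lengths attains it in the remaining case. For $\kappa\le 1$, no method improves on the exponent of tapered blocks even if the data are known to be Gaussian and $1$-dependent. The main tool is a central limit theorem in the Mallows metric on a Hilbert space. The results extend to the $K$-sample mean problem.

\medskip\noindent
{\em Some key words:} {\sc Block Length; Functional Time Series; Long Run Covariance Operator; Mallows Metric; Minimax Rate; Tapered Block Bootstrap}
\end{abstract}

\section{\sc Introduction}

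A functional time series is a sequence of curves $X_1,\dots,X_n$ recorded in time order. Confidence regions for its mean function $\mu$, and tests that compare the mean functions of several series, are built from $S_n=\sqrt n(\overline X_n-\mu)$. The law of $S_n$ is a measure on an infinite-dimensional space which involves the whole dependence structure of the series. It is usually estimated by a bootstrap.

Consistency of such estimators is well understood. Politis and Romano (1994) treated the stationary bootstrap, Dehling {\em et al.} (2015) non-overlapping blocks, and Paparoditis (2018) a sieve bootstrap. Our starting point is Pilavakis, Paparoditis and Sapatinas (2019). They proved that the moving block bootstrap (MBB) of K\"unsch (1989) and Liu and Singh (1992) and the tapered block bootstrap (TBB) of Paparoditis and Politis (2001) are consistent for $L^2$-$m$-approximable series, in any metric for weak convergence on $L^2$. Recent work covers frequency domain statistics (Rademacher {\em et al.}, 2026) and locally stationary series in Banach spaces (Heinrichs and Rodr\'iguez, 2026). Consistency does not tell us how large the error is, how long the blocks should be, whether tapering helps, or whether another method would do better.

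For real-valued series the answers are classical. The MBB estimates the long run variance with error $n^{-1/3}$, and the TBB with error $n^{-2/5}$. Both are beaten by flat-top windows (Politis and Romano, 1995) and by the sieve bootstrap (B\"uhlmann, 1997), which can come close to $n^{-1/2}$. The bandwidth theory for long run covariance operators in the Hilbert--Schmidt norm reproduces the scalar rates (Berkes {\em et al.}, 2016; Rice and Shang, 2017). That norm, however, is too weak to control a law on $L^2$. Rates in the central limit theorem for dependent infinite-dimensional data are given by Jirak (2018) and Bigot (2024), but they do not concern estimation of the law. We know of no earlier minimax result for this problem.

This paper answers the four questions. We obtain matching upper and lower bounds for the MBB and the TBB at each block length, a lower bound for all estimators, and procedures that attain it. The bounds agree up to a constant when $\kappa<1$ and $s\neq1$, and up to a logarithm otherwise.

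The answers differ from the scalar ones. Consider limit laws with the regularity of Brownian motion, that is $\kappa=1$, and ignore logarithms. For independent curves Efron's bootstrap has error $n^{-1/2}$. For $1$-dependent Gaussian curves, every estimator has worst-case error at least $n^{-1/3}$. The TBB achieves $n^{-1/3}$ over a large class of nonlinear processes, while the MBB cannot do better than $n^{-1/4}$.

The upper bounds need a sharp Gaussian approximation in the Mallows metric. Finite-dimensional bounds are due to Zhai (2018), Bonis (2020) and Eldan, Mikulincer and Zhai (2020). For bounded i.i.d.\ curves, truncation of these bounds gives a squared error of about $n^{-\kappa/(1+\kappa)}$. Under a kurtosis condition we obtain about $n^{-\min(\kappa,1)}$. We use the martingale embedding method of Eldan {\em et al.}\ together with a dyadic symmetrization. This reduces Gaussian approximation to the estimation of a covariance operator.

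Section 2 states the assumptions and gives the accuracy of the two block bootstraps. Section 3 contains the minimax theory and its application to the $K$-sample problem. Examples are discussed in Section 4, and all proofs are in Section 5.

\section{\sc Accuracy of Block Bootstrap Procedures}

\subsection{\sc Preliminaries and Assumptions}

Let $H=L^2[0,1]$ and $x\otimes y=\langle x,\cdot\rangle y$. The operator, Hilbert--Schmidt and trace norms are $\|\cdot\|_{op}$, $\|\cdot\|_{HS}$ and $\|\cdot\|_1$, and $\preceq$ is the usual order on self-adjoint operators. Put $\nu_p(Z)=(\E\|Z\|^p)^{1/p}$.

The Mallows (quadratic Wasserstein) distance $W(P,Q)$ is the infimum of $\nu_2(Z-Z')$ over all couplings with $Z\sim P$ and $Z'\sim Q$; see Bickel and Freedman (1981). A random element used as an argument of $W$ stands for its law. The bounded Lipschitz distance $d_{BL}(P,Q)$ is the supremum of $|\int f\,dP-\int f\,dQ|$ over $1$-Lipschitz $f$ with $|f|\le1$. It metrizes weak convergence, and $d_{BL}\le W$.

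We observe $X_t=\mu+\eps_t$, $t=1,\dots,n$, where $\eps_t=f(\delta_t,\delta_{t-1},\dots)$ is centered and the $\delta_t$ are i.i.d. For any $Z_t=g(\delta_t,\delta_{t-1},\dots)$, let $Z_{t,m}$ be obtained by replacing the $\delta_u$, $u\le t-m$, by independent copies. Fresh copies are used for each $t$. Fix $s>1/2$, $\kappa>0$ and $L\ge3$.

\begin{ass}\label{a1}
$\nu_4(\eps_0)\le L$ and $\nu_4(\eps_0-\eps_{0,m})\le Lm^{-s-1/2}$ for all $m\ge1$.
\end{ass}

This is $L^4$-$m$-approximability (H\"ormann and Kokoszka, 2010) at a polynomial rate. Let $\cF_t=\sigma(\delta_u,u\le t)$ and $P_t=\E(\cdot\mid\cF_t)-\E(\cdot\mid\cF_{t-1})$. The martingale part of the series (Gordin, 1969) and the long run covariance operator are
\[
D_t=\sum_{i\ge0}P_t\eps_{t+i},\qquad C=\sum_{h\in\mathbb Z}\E(\eps_0\otimes\eps_h)=\E(D_0\otimes D_0).
\]
Let $\lambda_1\ge\lambda_2\ge\cdots$ be the positive eigenvalues of $C$, with orthonormal eigenfunctions $\varphi_j$.

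\begin{ass}\label{a2}
$\lambda_j\le Lj^{-1-\kappa}$ and $\E\langle D_0,\varphi_j\rangle^4\le L\lambda_j^2$ for all $j$.
\end{ass}

For i.i.d.\ curves the second inequality is the usual kurtosis condition on principal component scores (Hall and Horowitz, 2007). We assume no eigenvalue gaps, no lower bounds on eigenvalues and no independence of the scores.

Let $\cP$ be the class of processes that satisfy both assumptions, and let $\cL_n$ be the law of $S_n$. The letter $c$ denotes positive constants that depend only on $s,\kappa,L$ and the taper. Set
\[
\ell_n=1\quad\text{if $\kappa<1$ and $s\ne1$},\qquad \ell_n=\log^2n\quad\text{otherwise}.
\]

\subsection{\sc Moving and Tapered Blocks}

For the MBB let $w$ be the indicator of $[0,1]$. For the TBB let $w$ be Lipschitz on $\mathbb R$, positive on $(0,1)$ and zero elsewhere, for instance a trapezoid. Given a block length $b\le n/2$, put $k=\lfloor n/b\rfloor$ and $N=n-b+1$.

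\begin{description}
\item[\it Step 1:] Let $w_t$ be proportional to $w((t-1/2)/b)$, with $\sum_tw_t^2=1$.
\item[\it Step 2:] Form $Y_u=\sum_{t=1}^bw_tX_{u+t-1}$ for $u=1,\dots,N$, and their average $\overline Y$.
\item[\it Step 3:] Draw $I_1,\dots,I_k$ independently and uniformly from $\{1,\dots,N\}$, and set $S^*=k^{-1/2}\sum_{i=1}^k(Y_{I_i}-\overline Y)$.
\end{description}
When $n=kb$, this $S^*$ is the variable $\sqrt n(\overline X{}^*_n-\E^*\overline X{}^*_n)$ of Pilavakis {\em et al.} (2019). Let $\cL^*_{n,b}$ be its law given the data.

\begin{thm}\label{t:block}
Let $\alpha=1/2$ for the MBB and $\alpha=s\wedge1$ for the TBB. For all $1\le b\le n/2$,
\[
c^{-1}\big\{b^{-2\alpha}+(b/n)^{\kappa\wedge1}\big\}\le\sup_{\cP}\E W^2(\cL^*_{n,b},\cL_n)\le c\,\ell_n\big\{b^{-2\alpha}+(b/n)^{\kappa\wedge1}\big\}.
\]
\end{thm}

The two terms balance at
\begin{equation}\label{e:b}
b\asymp n^{(\kappa\wedge1)/(2\alpha+\kappa\wedge1)}.
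\end{equation}
The term $(b/n)^\kappa$ has no scalar counterpart. It arises because the block sums nearly lie in a subspace of dimension $O(n/b)$.

The upper bound uses the following central limit theorem. Define
\[
v(k)=\sum_{j\le k}\lambda_j\frac jk\log\frac{ek}j+\sum_{j>k}\lambda_j .
\]
Under Assumption \ref{a2}, $v(k)\le ck^{-\kappa}$ if $\kappa<1$, and $v(k)\le ck^{-1}\log^2(ek)$ if $\kappa\ge1$.

\begin{thm}\label{t:clt}
(i) For every process in $\cP$, all $n\ge2$ and all $1\le b\le n$,
\[
W^2(\cL_n,N(0,C))\le c\,\ell_n\big\{b^{-2s}+(b/n)^{\kappa\wedge1}\big\}.
\]
(ii) If the $\eps_t$ are i.i.d.\ with covariance operator $C$ and $\E\langle\eps_0,\varphi_j\rangle^4\le L\lambda_j^2$ for all $j$, then, whatever the eigenvalues are,
\[
W^2(\cL_n,N(0,C))+\E W^2(\cL^*_{n,1},\cL_n)\le c\,v(n).
\]
\end{thm}

\begin{remark}
The kurtosis condition cannot simply be dropped. Take orthonormal $e_1,\dots,e_d$ with $d=\lfloor n^{1/(1+\kappa)}\rfloor$. Let the $\eps_t$ be i.i.d., equal to each of $\pm e_j$ with probability $1/(2n)$, and zero otherwise. All other assumptions hold. On average a fixed fraction of the $e_j$ is absent from the sample. Hence any bootstrap that stays in the span of the data has mean squared error at least of order $d/n\asymp n^{-\kappa/(1+\kappa)}$.
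\end{remark}

\section{\sc Optimal Bootstrap Approximation}

\subsection{\sc The Minimax Rate}

Define $r=r(s,\kappa)$ by
\begin{equation}\label{e:r}
\frac1r=\max\Big\{1+\frac1{2s},\ \frac1\kappa+\frac1{2s},\ \frac1\kappa+\frac12\Big\}.
\end{equation}
An estimator $\widehat\cL$ is any measurable map from the data to probability measures on $H$. The next theorem is the main result of the paper.

\begin{thm}\label{t:main}
For all $s>1/2$, $\kappa>0$ and all large $n$,
\[
c^{-1}n^{-r}\le\inf_{\widehat\cL}\sup_\cP\E\, d_{BL}^2(\widehat\cL,\cL_n)\le\inf_{\widehat\cL}\sup_\cP\E W^2(\widehat\cL,\cL_n)\le c\,\ell_nn^{-r}.
\]
If $\kappa<2$, the lower bound $c^{-1}n^{-2\kappa/(2+\kappa)}$ already holds over the $1$-dependent Gaussian processes in $\cP$.
\end{thm}

The first term in \eqref{e:r} is the classical cost of estimating a scalar spectral density at a point. The second is the cost of learning many eigenfunctions from a narrow band of frequencies. The third arises because over-differenced noise, which does not contribute to $C$, can mask all but the lowest frequencies. It persists however fast the dependence decays.

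By Theorem \ref{t:block}, the best exponent of a block bootstrap is the reciprocal of $1/(\kappa\wedge1)+1/(2\alpha)$. Comparison with \eqref{e:r} gives the following.

\begin{corollary}\label{c:opt}
(i) If $s\le1$ or $\kappa\le1$, the TBB with block length \eqref{e:b} attains the upper bound of Theorem \ref{t:main}. If $\kappa<1$ and $s\neq1$, it is minimax up to a constant factor.

(ii) If $s>1$ and $\kappa>1$, the TBB misses the minimax rate in $W$ by a power of $n$, for every sequence of block lengths.

(iii) The MBB misses the minimax rate in $W$ by a power of $n$ for all $s$ and $\kappa$, and for every sequence of block lengths.
\end{corollary}

\subsection{\sc A Bootstrap with Several Block Lengths}

Let $s>1$ and $\kappa>1$. We estimate $C^{1/2}$, using longer blocks for smaller eigenvalues. With $\phi(x)=x^2/(1+x^2)$ we have
\begin{equation}\label{e:root}
C^{1/2}=\frac{\sqrt2}\pi\int_0^\infty\phi(C/\tau)\,\tau^{-1/2}\,d\tau .
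\end{equation}
This formula lets us insert a different estimator of $C$ at each level $\tau$.

\begin{description}
\item[\it Step 1:] For $b\le n/6$ and $t\in\mathbb Z$ put
\[
u_t=b^{-3/2}(b-|t-3b|)_+,\qquad u'_t=b^{-3/2}\min\{b,(3b-|t-3b|)_+\}.
\]
For $0\le i<m=\lfloor n/(6b)\rfloor$ let $U_i=\sum_tu_t(X_{6bi+t}-\overline X_n)$, and define $U_i'$ in the same way from $u'$. Set
\[
\widehat C_b=\frac1{2m}\sum_{i<m}(U_i\otimes U_i'+U_i'\otimes U_i).
\]
\item[\it Step 2:] Let $\tau_0=n^{-r(1+\kappa)/\kappa}$ and $b(\tau)=\lceil n^{1-r}(\tau\wedge1)^{-(\kappa-1)/(\kappa+1)}\rceil$. Set
\[
\widehat R=\frac{\sqrt2}\pi\int_{\tau_0}^\infty\phi(\widehat C_{b(\tau)}/\tau)\,\tau^{-1/2}\,d\tau .
\]
\item[\it Step 3:] Draw $S^*$ from $N(0,\widehat R^2)$.
\end{description}
The estimator $\widehat C_b$ has a flat-top lag window and need not be positive. The range of $\widehat R$ lies in the span of the centered curves, so $S^*$ is a random linear combination of them. Since $b(\tau_0)=o(n)$, the procedure is defined for large $n$.

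\begin{thm}\label{t:multi}
If $s>1$ and $\kappa>1$, then for large $n$,
\[
\sup_\cP\E W^2(N(0,\widehat R^2),\cL_n)\le c\,n^{-r}\log^2n .
\]
\end{thm}

\subsection{\sc The $K$-Sample Mean Problem}

Consider $K\ge2$ independent series from $\cP$, of lengths $n_1,\dots,n_K$, and let $n=\min_i n_i$. Tests for equal means are based on $\Xi=(\sqrt{n_i}(\overline X_i-\overline X))_{i\le K}\in H^K$, where $\overline X$ is the pooled mean. For $K=2$, $\|\Xi\|^2$ is the fully functional statistic of Horv\'ath {\em et al.} (2013).

Under the null hypothesis $\Xi=\mathsf P(S_{n_1},\dots,S_{n_K})$, where $\mathsf P$ is the orthogonal projection onto $\{x\in H^K:\sum_i\sqrt{n_i}x_i=0\}$. Call this law $\cL_0$. Resample the series separately, by the method of Corollary \ref{c:opt}(i) or of Theorem \ref{t:multi}, whichever applies. Let $\cL_0^*$ be the conditional law of $\mathsf P(S_1^*,\dots,S_K^*)$. For the TBB this is the testing scheme of Pilavakis {\em et al.} (2019).

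\begin{corollary}\label{c:K}
For large $n$, whether or not the means are equal, $\E W^2(\cL_0^*,\cL_0)\le cK\ell_nn^{-r}$. Every estimator of $\cL_0$ has worst-case mean squared $d_{BL}$-error at least $c^{-1}n^{-r}$.
\end{corollary}

The upper bound holds simultaneously for the laws of all $1$-Lipschitz functions of $\Xi$. These include $\|\Xi\|$ and the norms of all orthogonal projections of $\Xi$.

\section{\sc Examples}

Let $\eps_t=\sum_{i\ge0}\Psi_i\delta_{t-i}$, where the innovations are centered, $\nu_4(\delta_0)<\infty$, and $\E\langle\delta_0,x\rangle^4\le L(\E\langle\delta_0,x\rangle^2)^2$ for all $x$. Assumption \ref{a1} holds, for large enough $L$, if $\|\Psi_i\|_{op}=O(i^{-s-1})$. Since $D_0=(\sum_i\Psi_i)\delta_0$, Assumption \ref{a2} holds if the innovation covariance has eigenvalues $O(j^{-1-\kappa})$.

The autoregressive and moving average models simulated by Pilavakis {\em et al.} (2019) have Brownian bridge innovations. They belong to such a class with $\kappa=1$ and any $s$. For $\kappa=1$ and $s\ge1$ the results read as follows, up to logarithms.
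\begin{center}
\begin{tabular}{lcc}
\hline
Method & Block length & Worst-case error in $W$\\
\hline
MBB, scalar variance-optimal blocks & $n^{1/3}$ & $n^{-1/6}$\\
TBB, scalar variance-optimal blocks & $n^{1/5}$ & $n^{-1/5}$\\
MBB, best blocks & $n^{1/2}$ & $n^{-1/4}$\\
TBB, best blocks & $n^{1/3}$ & $n^{-1/3}$\\
Best possible estimator & & $n^{-1/3}$\\
\hline
\end{tabular}
\end{center}
Those authors chose $b=\lceil n^{1/3}\rceil$ on empirical grounds. For the TBB this choice has the minimax order.

\begin{remark}
The rates are worst-case rates for the whole law. A particular process, or a single statistic such as $\|\Xi\|^2$, may allow faster ones. Assumption \ref{a2} restricts the regularity of the limit law only, and the examples behind the third term of \eqref{e:r} have curves that are rougher than their limit. We do not settle the exact power of the logarithm, and our block lengths use knowledge of $s$ and $\kappa$.
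\end{remark}

\section{\sc Appendix: Proofs}

We begin with five lemmas. For covariance operators write $B(A,A')=W(N(0,A),N(0,A'))$, and let $A_{jl}=\langle A\varphi_j,\varphi_l\rangle$. Optimal couplings can be chosen measurably in their marginals (Villani, 2009, Corollary 5.22), so we may use them conditionally.

If $(M_t)$ are martingale differences with $\E\langle M_t,\varphi_j\rangle^4\le c\lambda_j^2$, the inequalities of Burkholder and Minkowski give
\begin{equation}\label{e:burk}
\E\Big\langle\sum_ta_tM_t,\varphi_j\Big\rangle^4\le c\lambda_j^2\Big(\sum_ta_t^2\Big)^2 .
\end{equation}

\begin{lemma}\label{l:mart}
Let Assumption \ref{a1} hold. For finitely supported weights $(a_t)$ put $R=\sum_ta_t(\eps_t-D_t)$.

(i) $\nu_4(R)\le c\sum_t|a_{t+1}-a_t|$.

(ii) If $(a_t)$ is supported on at most $6b$ consecutive integers and $|a_{t+1}-a_t|\le cb^{-3/2}$ for all $t$, then $\nu_4(R)\le cb^{-(s\wedge1)}$, with an extra factor $\log(eb)$ if $s=1$.

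(iii) $\sum_{i\ge m}\nu_2(P_0\eps_i)\le cm^{-s}$ and $\nu_2(D_0-D_{0,m})\le cm^{-s}$ for $m\ge1$.
\end{lemma}

\begin{proof}
Since $\eps_{i,i}$ is independent of $\cF_0$, we have $\nu_4(\E(\eps_i\mid\cF_0))\le Li^{-s-1/2}$. So $\rho_t=\sum_{i\ge1}\E(\eps_{t+i}\mid\cF_t)$ satisfies $\nu_4(\rho_t)\le c$. Also $\eps_t=D_t+\rho_{t-1}-\rho_t$. Hence $R=\sum_t(a_{t+1}-a_t)\rho_t$, which gives (i).

Let $\E_m$ be conditional expectation given $(\delta_u)_{u>-m}$. It commutes with each $\E(\cdot\mid\cF_t)$. Since $\nu_4((I-\E_m)\eps_i)\le L(m+i)^{-s-1/2}$, we get $\nu_4((I-\E_m)\rho_0)\le cm^{1/2-s}$. Telescoping along $m=1,2,4,\dots$ gives $\rho_t=\sum_m\Delta_{m,t}$, where $\Delta_{m,t}$ is a centered function of $\delta_{t-m+1},\dots,\delta_t$ and $\nu_4(\Delta_{m,t})\le cm^{1/2-s}$.

For $m\le b$, split $\sum_t(a_{t+1}-a_t)\Delta_{m,t}$ into $m$ sums of independent terms. Its $\nu_4$-norm is then at most $c\sqrt m\,b^{-1}m^{1/2-s}$. For $m>b$, the triangle inequality gives $cb^{-1/2}m^{1/2-s}$. Summation over dyadic $m$ proves (ii).

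By orthogonality, $\sum_{i\ge l}\nu_2(P_0\eps_i)^2\le L^2l^{-2s-1}$. The Cauchy--Schwarz inequality on dyadic ranges gives the first claim of (iii). Next, $(I-\E_m)D_0=\sum_{i\ge0}P_0(I-\E_m)\eps_i$. For $i\ge l$, the $i$-th term has norm
\[
\nu_2\big(P_{-i}(I-\E_{m+i})\eps_0\big)\le\nu_2\big(P_{-i}(I-\E_{m+l})\eps_0\big).
\]
The squares of these norms sum over $i\ge l$ to at most $L^2(m+l)^{-2s-1}$. Apply Cauchy--Schwarz on $[0,m),[m,2m),[2m,4m),\dots$ to get $\nu_2((I-\E_m)D_0)\le cm^{-s}$. Finally, $\nu_2(D_0-D_{0,m})=\sqrt2\,\nu_2((I-\E_m)D_0)$.
\end{proof}

Inequality \eqref{e:chi} below is a form of the known comparison between the Bures distance and a quantum $\chi^2$-divergence; see Temme {\em et al.} (2010) for these divergences.

\begin{lemma}\label{l:bures}
Let $c^{-1}C\preceq A\preceq cC$, and let $\widehat A$ be a random covariance operator on the closed span of the $\varphi_j$. Suppose that, for some $x>0$ and all $j,l$,
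\[
\E\widehat A_{jj}\le c\lambda_j,\qquad\E(\widehat A_{jl}-A_{jl})^2\le c\lambda_j\lambda_l/x .
\]
Then $\E B^2(\widehat A,A)\le c\sum_j\lambda_j\min(1,j/x)$.
\end{lemma}

\begin{proof}
Project both Gaussian laws onto the span of the $\varphi_j$ with $j\le x$. The expected squared cost is at most $c\sum_{j>x}\lambda_j$. So we may work with matrices on this span.

Put $\Delta=\widehat A-A$ and $A_t=A+t\Delta$. Then $A_t\succeq c^{-1}(1-t)C$ for $0\le t<1$. Let $V_t$ be the symmetric solution of $V_tA_t+A_tV_t=\Delta$. If $Z_0\sim N(0,A)$ and $\dot Z_t=V_tZ_t$, then $Z_t\sim N(0,A_t)$. The mean squared speed is $y=\tr(V_tA_tV_t)$, and
\[
y=\tfrac12\tr(V_t\Delta),\qquad y\ge c^{-1}(1-t)\sum_{j,l}(\lambda_j+\lambda_l)(V_t)_{jl}^2 .
\]
By Cauchy--Schwarz, $y\le c(1-t)^{-1}\sum_{j,l}\Delta_{jl}^2/(\lambda_j+\lambda_l)$. Integrating $\sqrt y$ over $t$ gives
\begin{equation}\label{e:chi}
B^2(\widehat A,A)\le c\sum_{j,l\le x}\frac{\Delta_{jl}^2}{\lambda_j+\lambda_l}.
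\end{equation}
The expectation of the right side is at most $cx^{-1}\sum_{j,l\le x}\min(\lambda_j,\lambda_l)\le cx^{-1}\sum_{j\le x}j\lambda_j$.
\end{proof}

Let $\beta_1,\beta_2,\dots$ be independent standard Brownian motions, and let $T_i$ be the exit time of $\beta_i$ from $(-1,1)$. Put $p(t)=\mathbb P(T_1>t)$. Then $\int_0^\infty p(t)\,dt=1$ and $0<p(t)\le ce^{-t/c}$.

\begin{lemma}\label{l:couple}
Let $\xi_1,\dots,\xi_k$ be independent, centered and square integrable in $H$. Let $\xi_{i,1},\xi_{i,2},\dots$ be copies of $\xi_i$, all independent of each other and of the Brownian motions. For $q=0,1,\dots$ put
\[
\xi_i^{(q)}=2^{-(q+1)/2}\sum_{l=1}^{2^q}(\xi_{i,l}-\xi_{i,2^q+l}),\qquad
\widehat A_{q,t}=\frac1{p(t)}\sum_{i=1}^k1\{T_i>t\}\,\xi_i^{(q)}\otimes\xi_i^{(q)} .
\]
Then, for every covariance operator $A$,
\[
W^2\Big(\sum_i\xi_i,N(0,A)\Big)\le\sum_{q\ge0}2^{-q-1}\int_0^\infty p(t)\,\E B^2(\widehat A_{q,t},A)\,dt .
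\]
\end{lemma}

\begin{proof}
We first treat random signs, by the embedding method of Eldan {\em et al.} (2020). Fix $x_1,\dots,x_k\in H$ and let $J_t=\{i\le k:T_i>t\}$. The $e_i=\beta_i(T_i)$ are independent uniform signs, and
\[
\sum_ie_ix_i=\int_0^\infty\sum_{i\in J_t}x_i\,d\beta_i(t).
\]
Let $g_1,g_2,\dots$ be independent standard normal variables. For each $J\subset\{1,\dots,k\}$, take an optimal coupling of $\sum_{i\in J}g_ix_i$ with $N(0,A)$. The cost depends only on second moments, so the coupling may be taken jointly Gaussian. Its second component can then be written as $\sum_{i\ge1}g_iy_i^J$, with $\sum_iy_i^J\otimes y_i^J=A$. The coupling maximizes the expected inner product. It therefore stays optimal when one component is multiplied by a positive number.

Define $G=\int_0^\infty\sqrt{p(t)}\sum_{i\ge1}y_i^{J_t}\,d\beta_i(t)$. This integral has the deterministic quadratic variation $p(t)A\,dt$, so $G\sim N(0,A)$ by L\'evy's theorem. It\^o's isometry gives
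\begin{equation}\label{e:signs}
W^2\Big(\sum_ie_ix_i,N(0,A)\Big)\le\int_0^\infty p(t)\,\E B^2\Big(\frac1{p(t)}\sum_{i\in J_t}x_i\otimes x_i,\ A\Big)dt .
\end{equation}

Now let $Z_q=2^{-q}\sum_i\sum_{l\le2^q}\xi_{i,l}$ and $z_q=W^2(Z_q,N(0,2^{-q}A))$. We must bound $z_0$, and clearly $z_q\to0$. We have $Z_q=Z_{q+1}+2^{-(q+1)/2}\sum_i\xi_i^{(q)}$. Exchanging the first $2^q$ copies of $\xi_i$ with the next $2^q$ changes the sign of $\xi_i^{(q)}$ and leaves $Z_{q+1}$ unchanged. Hence $Z_q$ has the law of
\[
Z_{q+1}+2^{-(q+1)/2}\sum_ie_i\xi_i^{(q)},
\]
with signs independent of all the copies.

Couple $Z_{q+1}$ optimally with $G'\sim N(0,2^{-q-1}A)$, independently of the signs. Given $G'$ and all the copies, couple $\sum_ie_i\xi_i^{(q)}$ optimally with $G\sim N(0,A)$. The conditional law of $G$ is fixed, so $G'+2^{-(q+1)/2}G\sim N(0,2^{-q}A)$. The error of the second coupling is conditionally centered, hence orthogonal to that of the first. By \eqref{e:signs},
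\[
z_q\le z_{q+1}+2^{-q-1}\int_0^\infty p(t)\,\E B^2(\widehat A_{q,t},A)\,dt .
\]
Summation over $q$ completes the proof.
\end{proof}

\begin{lemma}\label{l:clt}
Let $\xi_1,\dots,\xi_k$ take values in the closed span of the $\varphi_j$, and be independent and centered given a $\sigma$-field $\cG$. Put $V=\sum_i\E(\xi_i\otimes\xi_i\mid\cG)$, and let $A$ be nonrandom with $c^{-1}C\preceq A\preceq cC$. Suppose that, for all $i,j,l$,
\[
\E\langle\xi_i,\varphi_j\rangle^4\le c\lambda_j^2/k^2,\qquad\E(V_{jl}-A_{jl})^2\le c\lambda_j\lambda_l/k .
\]
Then $\E W^2\big(\cL(\sum_i\xi_i\mid\cG),N(0,A)\big)\le c\,v(k)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:couple} given $\cG$. Conditionally, $\widehat A_{q,t}$ is a sum of independent terms and has mean $V$. Moreover, $\E\langle\xi_i^{(q)},\varphi_j\rangle^4\le3\E\langle\xi_i,\varphi_j\rangle^4$. Hence
\[
\E(\widehat A_{q,t}-A)_{jl}^2\le\frac{c\lambda_j\lambda_l}{kp(t)},\qquad\E(\widehat A_{q,t})_{jj}\le c\lambda_j .
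\]
Lemma \ref{l:bures} with $x=kp(t)$ bounds the expected squared distance by
\[
c\sum_j\lambda_j\int_0^\infty\min\{p(t),j/k\}\,dt\le c\,v(k).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:res}
Let $\tau>0$ and $Q=(C+\tau)^{-1/2}$. Suppose that $Q(\widehat C-C)Q=E_1+E_2$, with $E_1$ and $E_2$ self-adjoint. Then
\[
\|\phi(\widehat C/\tau)-\phi(C/\tau)\|_{HS}\le c\big(\|E_1\|_{HS}+\|E_2\|_1^{1/2}\big).
\]
\end{lemma}

\begin{proof}
Let $y=\|E_1\|_{HS}+\|E_2\|_1^{1/2}$. Separate from each $E_i$ the eigenvalues of modulus above $1/4$. This gives $E_1+E_2=E'+E''$ with $\|E'\|_{op}\le1/2$, $\|E'\|_{HS}\le y$ and $\operatorname{rank}E''\le16y^2$.

Put $C'=C+Q^{-1}E'Q^{-1}$ and $F=Q(C-\mathrm i\tau)Q$. Then $\|F^{-1}\|_{op}\le\sqrt2$, so $\|(F+E')^{-1}\|_{op}\le5$. Since $\tau\|Q\|_{op}^2\le1$, the operator
\[
\tau(C'-\mathrm i\tau)^{-1}-\tau(C-\mathrm i\tau)^{-1}=-\tau QF^{-1}E'(F+E')^{-1}Q
\]
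has Hilbert--Schmidt norm at most $cy$. The operator $\tau(\widehat C-\mathrm i\tau)^{-1}-\tau(C'-\mathrm i\tau)^{-1}$ has rank at most $16y^2$ and operator norm at most $2$. The claim follows from $\phi(x/\tau)=1-\operatorname{Im}\{\tau(x-\mathrm i\tau)^{-1}\}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:clt}(i)]
We may assume $4b\le n$, since the left side is bounded. Let $M_t=D_{t,b}$, and let $\omega_t$ consist of $\delta_t$ and the copies used in $M_t$. The $\omega_t$ are i.i.d. The variable $M_t$ is a function of $\omega_{t-b+1},\dots,\omega_t$ and has the law of $D_0$. Both $M_t$ and $D_t$ are martingale differences for the filtration of the $\omega_t$. By Lemma \ref{l:mart}(iii),
\begin{equation}\label{e:DM}
\nu_2\Big(\sum_ta_t(D_t-M_t)\Big)\le cb^{-s}\Big(\sum_ta_t^2\Big)^{1/2}.
\end{equation}
Let $k'=\lfloor n/(4b)\rfloor$, $n'=4bk'$ and $S'=n'^{-1/2}\sum_{t=1}^{n'}M_t$. Lemma \ref{l:mart}(i), \eqref{e:DM} and orthogonality give $\nu_2(S_n-S')^2\le c(b^{-2s}+b/n)$.

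We now condition on alternate stretches of innovations, a device of Berkes, Liu and Wu (2014). Let $J_i=(2b(i-1),2bi]$, and let $\cG$ be generated by the $\omega_t$ with $t\in J_i$, $i$ even. Put $M_t'=\E(M_t\mid\cG)$ and $M_t''=M_t-M_t'$. Both are martingale differences, because integration over $\omega_t$ annihilates them. Let $\xi_i'$ and $\xi_i''$, $i\le k'$, be their sums over $J_{2i-1}\cup J_{2i}$, divided by $\sqrt{n'}$. Let $A'$ and $A''$ be the covariance operators of $\sum_i\xi_i'$ and $\sum_i\xi_i''$. Then $A'+A''=C$.

On odd intervals $M_t'=0$, and on the second half of each even interval $M_t'=M_t$. Hence $A''\succeq C/2$ and $A'\succeq C/4$. The variable $\xi_i'$ depends only on the $\omega_t$ with $t\in J_{2i}$, so the $\xi_i'$ are independent. Among the odd intervals, $\xi_i''$ involves only $J_{2i-1}$. So the $\xi_i''$ are independent and centered given $\cG$. The conditional covariance of $\xi_i''$ involves only $J_{2i-2}$ and $J_{2i}$, so these covariances form a $1$-dependent sequence. Together with \eqref{e:burk}, these facts verify the hypotheses of Lemma \ref{l:clt} for $(\xi_i'')$ given $\cG$, and for $(\xi_i')$ with the trivial $\sigma$-field.

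We thus obtain $G\sim N(0,A'')$, independent of $\cG$, with $\nu_2(\sum_i\xi_i''-G)^2\le cv(k')$. By independence,
\[
W^2\Big(G+\sum_i\xi_i',N(0,C)\Big)\le W^2\Big(\sum_i\xi_i',N(0,A')\Big)\le cv(k').
\]
The triangle inequality finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of the upper bound in Theorem \ref{t:block}, and of Theorem \ref{t:clt}(ii)]
The mean cancels in $S^*$, so let $\mu=0$. With $M_t$ as above, put $G_u=\sum_tw_tM_{u+t-1}$. Use \eqref{e:DM} together with Lemma \ref{l:mart}(i) for the MBB, or Lemma \ref{l:mart}(ii) for the TBB. This gives $\nu_2(Y_u-G_u)^2\le c\ell_nb^{-2\alpha}$. Let $\overline G$ be the average of the $G_u$ and $\xi_i=k^{-1/2}(G_{I_i}-\overline G)$. Then
\[
\nu_2\Big(S^*-\sum_i\xi_i\Big)^2\le\nu_2(Y_1-G_1)^2\le c\ell_nb^{-2\alpha}.
\]
Let $\cG$ now be generated by all the $\omega_t$. Given $\cG$, the $\xi_i$ are independent and centered, and
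\[
V=\frac1N\sum_{u=1}^NG_u\otimes G_u-\overline G\otimes\overline G .
\]
The $G_u$ are $2b$-dependent, with covariance operator $C$. By \eqref{e:burk}, $\E\langle G_u,\varphi_j\rangle^4\le c\lambda_j^2$ and $\E\langle\overline G,\varphi_j\rangle^4\le c\lambda_j^2/k^2$. Hence $\E(V_{jl}-C_{jl})^2\le c\lambda_j\lambda_l/k$. Lemma \ref{l:clt} gives
\[
\E W^2(\cL^*_{n,b},N(0,C))\le c\ell_nb^{-2\alpha}+cv(k).
\]
Theorem \ref{t:clt}(i) now yields the upper bound.

For Theorem \ref{t:clt}(ii), apply Lemma \ref{l:clt} to the $n^{-1/2}\eps_t$. Then repeat the present argument with $b=1$ and $G_u=\eps_u$, for which there is no approximation error.
\end{proof}

In the lower bounds all processes are Gaussian, have mean zero and take values in a finite-dimensional subspace of $H$. Each belongs to $\cP$ after multiplication by a small constant that depends only on $s,\kappa,L$. We suppress this constant. The sequences $\delta,\delta',\delta''$ are independent standard Gaussian white noises, and
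\[
\bar\delta_t=\frac1m\sum_{j=0}^{m-1}\delta_{t-j}.
\]
In the scalar case, the covariance matrix $\Sigma_m$ of $(\bar\delta_1,\dots,\bar\delta_n)$ satisfies $0\preceq\Sigma_m\preceq I$ and $\tr\Sigma_m=n/m$. If $m\le n$, the variance of $n^{-1/2}\sum_{t\le n}\bar\delta_t$ lies in $[2/3,1]$. In dimension $d$, $\nu_4(\bar\delta_0-\bar\delta_{0,l})$ is at most $c\sqrt{d/m}$ and vanishes for $l\ge m$.

\begin{proof}[\bf Proof of the lower bound in Theorem \ref{t:block}]
Let $\mathcal R^2$ be the supremum in question, and let $w^{(u)}\in\mathbb R^n$ be the weight vector of $Y_u$. For both methods $\|w^{(u)}-w^{(u')}\|^2\le c|u-u'|/b$. We can therefore round each $u$ to a point $[u]$ of a grid with $k_0\le ck$ points, in such a way that $\|w^{(u)}-w^{([u])}\|^2\le1/8$.

{\em The term $k^{-\kappa}$.} Take $\eps_t=\sqrt\lambda\,\delta_t$ in dimension $d=2k_0$, with $\lambda=d^{-1-\kappa}$. Let $H_0$ be the span of the $Y_{[u]}$. Replacing each $Y_u$ by $Y_{[u]}$ in $S^*$ shows that $\E\operatorname{dist}(S^*,H_0)^2\le d\lambda/8$. Under $\cL_n=N(0,\lambda I_d)$, the mean squared distance to any subspace of dimension at most $k_0$ is at least $d\lambda/2$. Distance to a subspace is $1$-Lipschitz, so $\mathcal R^2\ge d\lambda/8\ge c^{-1}k^{-\kappa}$.

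The remaining examples are scalar. There $W(\cL_{n,b}^*,\cL_n)\ge|\hat\sigma-\sigma_n|$, where $\hat\sigma$ and $\sigma_n$ are the two standard deviations.

{\em The term $k^{-1}$.} Take $\eps_t=\delta_t$, so that $\sigma_n=1$. Then $\hat\sigma^2$ is a quadratic form in the data. Its matrix $A$ is the covariance matrix of $w^{(I_1)}$, and $\tr A\le1$. If $\tr A\le1/2$, then $\mathcal R\ge1-2^{-1/2}$. Otherwise the span of the $w^{([u])}$ carries at least $3/8$ of trace, so $\|A\|_{HS}\ge3/(8\sqrt{k_0})$. The $L^1$ and $L^2$ norms of quadratic Gaussian polynomials are equivalent. Hence
\[
2\nu_2(\hat\sigma-1)\ge\E|\hat\sigma^2-1|\ge c^{-1}\nu_2(\hat\sigma^2-1)\ge c^{-1}\|A\|_{HS}.
\]
In both cases $\mathcal R\ge c^{-1}k^{-1/2}$.

{\em The term $b^{-2\alpha}$.} Take $\eps_t=\delta_t-\delta_{t-1}$. Then $\sigma_n^2=2/n$ and
\[
\E\hat\sigma^2\ge\sum_t(w_{t+1}-w_t)^2-4/N^2 .
\]
The sum equals $2/b$ for the MBB. By the discrete Poincar\'e inequality it is at least $c^{-1}b^{-2}$ for the TBB. Since $n^{-1/2}\le c\mathcal R$ by the previous step, we get $\mathcal R\ge c^{-1}b^{-1/2}$ and $\mathcal R\ge c^{-1}b^{-1}$ respectively.

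It remains to show that $\mathcal R\ge c^{-1}b^{-s}$. If $4b>n$, this follows from $\mathcal R\ge c^{-1}k^{-1/2}$. Otherwise take $m=4b$ and $\eps_t=m^{-s}\bar\delta_t$. Then $\sigma_n^2\ge\frac23m^{-2s}$, whereas $\E\hat\sigma^2\le b\,\E\eps_0^2=\frac14m^{-2s}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:multi}]
Put $\eta=n^{-r/2}$. We have $W(N(0,\widehat R^2),N(0,C))\le\|\widehat R-C^{1/2}\|_{HS}$. By Theorem \ref{t:clt}(i) with $b=\lceil n^{1/(2s+1)}\rceil$, it suffices to bound the root mean square of this norm by $c\eta\log n$. For random operators, $\nu_2$ refers below to the Hilbert--Schmidt norm.

The part of \eqref{e:root} with $\tau<\tau_0$ has squared norm at most $c\sum_j\min(\lambda_j,\tau_0)\le c\eta^2$. Now fix $\tau\in[\tau_0,1]$ and write $b=b(\tau)$, $Q=(C+\tau)^{-1/2}$ and $x=\tau^{-1/(1+\kappa)}$. Then
\[
1\le x\le\eta^{-2/\kappa},\qquad b=\lceil n\eta^2x^{\kappa-1}\rceil,\qquad\tr(QCQ)\le cx .
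\]

{\em Properties of the block length.} We claim that
\begin{equation}\label{e:four}
\frac{\tau x^2b}n\le2\eta^2,\qquad b^{-2s}\le\eta^2,\qquad b^{-2}\le\tau x,\qquad\min\Big\{\frac{b^{-2s-2}}\tau,\ b^{-s-1}\Big\}\le\eta^2 .
\end{equation}
The first inequality is immediate. The second follows from $1/r\ge1+1/(2s)$. The third reduces to $n\eta^2\ge x^{1-\kappa/2}$. This holds at $x=1$, and it holds at $x=\eta^{-2/\kappa}$ because $1/r\ge1/\kappa+1/2$.

For the fourth, note that
\[
\frac2{\kappa+1}+\frac1{s+1}\le\frac12\Big(1+\frac1\kappa\Big)+\frac14\Big(1+\frac1s\Big)
=\frac12\Big\{\Big(\frac1\kappa+\frac12\Big)+\Big(1+\frac1{2s}\Big)\Big\}\le\frac1r .
\]
This gives $b^{-s-1}\le\eta^2$ at $\tau=\eta^2$, even before $b$ is rounded up, and hence for all smaller $\tau$. On $[\eta^2,1]$ the unrounded value of $b^{-2s-2}/\tau$ is a multiple of a power of $\tau$, and it is at most $\eta^2$ at both endpoints. This proves \eqref{e:four}.

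{\em Stochastic error.} Define $\widetilde U_i$, $\widetilde U_i'$ and $\widetilde C$ like $U_i$, $U_i'$ and $\widehat C_b$, with $\mu$ in place of $\overline X_n$. Lemma \ref{l:mart}, \eqref{e:burk} and \eqref{e:four} give
\[
\nu_4(Q\widetilde U_i)^2+\nu_4(Q\widetilde U_i')^2\le c\Big(x+\frac1{b^2\tau}\Big)\le cx,\qquad
\nu_4(QS_n)^2\le c\Big(x+\frac1{n\tau}\Big)\le cx .
\]
The last step uses $\tau x\ge\eta^2\ge1/n$. The weights $u$ and $u'$ have sums $O(\sqrt b)$. Therefore $\nu_2(Q(\widehat C_b-\widetilde C)Q)\le cx\sqrt{b/n}$.

Let $Z_i=Q\widetilde U_i\otimes Q\widetilde U_i'$, so that $\nu_2(Z_i)\le cx$. For $i\ge2$, replace in $Z_i$ the innovations up to time $6b$ by independent copies. The result is independent of $Z_0$. Each of its two factors changes in $\nu_4$ by at most
\[
c\tau^{-1/2}b^{1/2}(ib)^{-s-1/2}\le c\sqrt x\,i^{-s-1/2}.
\]
So the covariance of $Z_0$ and $Z_i$, in the Hilbert--Schmidt inner product, is at most $cx^2i^{-s-1/2}$ in modulus. These bounds are summable, and thus
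\begin{equation}\label{e:stoch}
\nu_2\big(Q(\widehat C_b-\E\widetilde C)Q\big)\le cx\sqrt{b/n}\le c\eta\tau^{-1/2}.
\end{equation}

{\em Bias.} Let $g(h)=\sum_tu_tu'_{t+h}-1$. This function is even, bounded by $1$ in modulus, Lipschitz with constant $1/b$, and zero for $|h|\le b$. With $\pi_i=P_0\eps_i$,
\[
\E\widetilde C-C=\sum_{i,j\ge0}g(i-j)\,\E(\pi_i\otimes\pi_j).
\]
Write $g(i-j)=g(i)+g(j)+h_{ij}$. Then $|h_{ij}|\le2\min(i,j)/b$, and $h_{ij}=0$ if $\max(i,j)\le b$. With $\zeta=\sum_ig(i)\pi_i$ we get
\[
\E\widetilde C-C=\E(\zeta\otimes D_0+D_0\otimes\zeta)+F,\qquad F=\sum_{i,j}h_{ij}\E(\pi_i\otimes\pi_j).
\]
By Lemma \ref{l:mart}(iii) and $s>1$, $\nu_2(\zeta)\le cb^{-s}$ and $\|F\|_1\le cb^{-s-1}$. The covariance operator of $QD_0$ is at most $I$, so
\begin{equation}\label{e:bias}
\|\E(Q\zeta\otimes QD_0)\|_{HS}\le\nu_2(Q\zeta)\le c\eta\tau^{-1/2}.
\end{equation}

{\em Conclusion.} In Lemma \ref{l:res} we may include $QFQ$ either in $E_1$ or in $E_2$. Its contribution is at most $c\min(y,\sqrt y)$, where $y=b^{-s-1}/\tau$. By \eqref{e:four} this is at most $c\eta\tau^{-1/2}$. With \eqref{e:stoch} and \eqref{e:bias} we obtain
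\[
\nu_2\big(\phi(\widehat C_{b(\tau)}/\tau)-\phi(C/\tau)\big)\le c\eta\tau^{-1/2},\qquad\tau_0\le\tau\le1 .
\]
The bounds at $\tau=1$ also give $\nu_2(\widehat C_{b(1)}-C)\le c\eta$. So for $\tau>1$ the left side is at most $c\eta/\tau$, again by Lemma \ref{l:res}. Integration against $\tau^{-1/2}d\tau$ gives $c\eta\log n$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:main}]
The upper bound follows from Theorem \ref{t:block} if $s\le1$ or $\kappa\le1$, and from Theorem \ref{t:multi} otherwise.

For the lower bound we use the two-point and Fano methods (Tsybakov, 2009, Chapter 2). If $\Sigma\succeq I/2$, the Kullback--Leibler divergence of $N(0,\Sigma)$ from $N(0,I)$ is at most $\|\Sigma-I\|_{HS}^2/2$.

{\em First term.} Let $m=\lceil n^{1/(2s+1)}\rceil$ and $\gamma=m^{-s}$. Compare the scalar processes $\delta_t$ and $\delta_t+\gamma\bar\delta_t$. The difference of their autocovariances lies in $[\gamma/m,3\gamma/m]$ at lags $|h|<m$ and vanishes at all other lags. For large $n$ the divergence is therefore at most $9n\gamma^2/m\le9$. The variances of $S_n$ are $1$ and a number in $[1+\gamma,1+6\gamma]$. Testing with the cosine shows that the two laws $\cL_n$ are at $d_{BL}$-distance at least $\gamma/c$. This gives the lower bound $c^{-1}n^{-2s/(2s+1)}$.

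{\em A packing.} For large $d$ there are $e^{d^2/c}$ orthogonal projections of rank $d$ in $\mathbb R^{2d}$ such that $\tr(\Pi\Pi')\le3d/4$ for any two of them. This is a standard volume argument. For $O$ uniform on $SO(2d)$, the function $\tr(\Pi O\Pi O^\top)$ has mean $d/2$ and Lipschitz constant at most $2\sqrt d$. By concentration on $SO(2d)$ (Meckes, 2019, Theorem 5.17), it exceeds $3d/4$ with probability at most $e^{-d^2/c}$. A maximal family therefore has the stated size.

Put $\lambda=d^{-1-\kappa}$. For $a_1\in[1,2]$ and $a_2\in[2/3,1]$ consider the laws
\begin{equation}\label{e:laws}
N\big(0,\lambda(a_1I+a_2\Pi)\big).
\end{equation}
Let $f(z)=\min(\|\Pi z\|,1)$. Under the law indexed by $\Pi$, the mean of $f$ is at least $\sqrt{\lambda(a_1+a_2)(d-1)}-3d\lambda$. Under the law indexed by another $\Pi'$, it is at most $\sqrt{\lambda d(a_1+3a_2/4)}$. For large $d$ these laws are thus pairwise at $d_{BL}$-distance at least $c^{-1}d^{-\kappa/2}$.

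Suppose that we have processes indexed by $\Pi$ whose laws $\cL_n$ are \eqref{e:laws}. Suppose also that their samples have divergence at most $d^2/\Lambda$ from a common reference law, where $\Lambda$ is a sufficiently large constant. Fano's inequality then gives the lower bound $c^{-1}d^{-\kappa}$. We give two such families. In both, the reference law is obtained by setting $\Pi=0$.

{\em Second term.} Let $d=\lceil\Lambda n^{2s/(2s+\kappa)}\rceil$, $m=\lceil d^{\kappa/(2s)}\rceil$ and
\[
\eps_t=\sqrt\lambda\,(\delta_t'+\Pi\bar\delta_t).
\]
Then $C=\lambda(I+\Pi)$, and Assumption \ref{a1} holds because $\sqrt{d\lambda/m}\le cm^{-s-1/2}$. For large $n$ we have $m\le n$, so $\cL_n$ has the form \eqref{e:laws}. The divergence is at most $d\|\Sigma_m\|_{HS}^2\le dn/m\le d^2/\Lambda$. This gives $c^{-1}n^{-2s\kappa/(2s+\kappa)}$.

{\em Third term.} If $\kappa\ge2$, the third term of \eqref{e:r} is smaller than the first. So let $\kappa<2$, $d=\lceil\Lambda n^{2/(2+\kappa)}\rceil$ and
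\[
\eps_t=\sqrt\lambda\,(\delta_t'+\Pi\delta_t)+d^{-1/2}(\delta_t''-\delta_{t-1}'').
\]
The last summand acts like measurement noise in volatility estimation (Gloter and Jacod, 2001). The process is Gaussian and $1$-dependent, $\nu_4(\eps_0)\le c$, and $C=\lambda(I+\Pi)$. Its law $\cL_n$ is \eqref{e:laws} with $a_2=1$ and $a_1=1+2d^\kappa/n\to1$.

The covariance matrix of $n$ successive differences of scalar white noise has eigenvalues $4\sin^2(\pi l/(2n+2))\ge l^2/n^2$, $l=1,\dots,n$. The divergence is therefore at most
\[
\frac d2\sum_{l=1}^n\Big(1+\frac{l^2}{n^2d\lambda}\Big)^{-2}\le dn\sqrt{d\lambda}\le\frac{d^2}\Lambda .
\]
This gives $c^{-1}n^{-2\kappa/(2+\kappa)}$, and with it the last assertion of the theorem.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c:K}]
The squared distance $W^2$ is subadditive over independent coordinates, and $\mathsf P$ is a contraction. This gives the upper bound. For the lower bound, let every series except a shortest one vanish identically. Then $\Xi$ is the image of $aS_n$ under a fixed linear isometry, with $a^2=1-n/\sum_in_i\in[1/2,1]$. The proof of Theorem \ref{t:main} applies.
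\end{proof}

\end{document}
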